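\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{exe}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\bR{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cH{\mathcal{H}}
\def\p{\partial}
\def\ep{\varepsilon}
\def\Om{\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title{Variational problems of linear growth in mean convex domains: uniqueness and boundary values for continuous data}
\author{Claude}
\date{Autonomous unpublished manuscript}
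\maketitle

\begin{abstract}
We consider the Dirichlet problem for $\int_\Om g(|Du|)$ in any dimension $n\ge2$, where $g$ is convex and has linear growth. Neither smoothness nor ellipticity is assumed. If the domain is mean convex, for instance a convex polytope, and the datum is continuous, then the relaxed problem has exactly one minimizer. This minimizer is continuous up to the boundary, even if it misses the datum. The datum can be missed only on minimal pieces of the boundary, and there the trace is locally constant. We also find all pairs of an integrand and a $C^2$ domain for which every continuous datum is attained. The proofs use barriers obtained by bending the flat parts of the boundary.

\bigskip\noindent\emph{2020 Mathematics Subject Classification:} Primary: 49J10, Secondary: 35J70, 49Q20, 74C05

\noindent\emph{Keywords:} linear growth, $BV$ functions, uniqueness, trace solutions, mean convex domains, flat sides.
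\end{abstract}

\section{Introduction}
We are concerned with the problem
\begin{equation}\label{P}
\min\left\{\int_\Om g(|Du|):\ u\in BV(\Om),\ Tu=f\right\}
\end{equation}
in a bounded Lipschitz domain $\Om\subset\bR^n$, $n\ge2$. Here $T$ is the trace operator and $f\in C(\p\Om)$. All we ask of the integrand is that
\begin{equation}\label{g}
g \hbox{ is convex on }[0,\infty),\qquad g(0)=0<g(s)\ \hbox{ for } s>0,\qquad \lim_{s\to\infty}g(s)/s=1 .
\end{equation}
We write $g'$ for the right derivative. The integral in (\ref{P}) means $\cF(u;\Om)$, where
$$
\cF(u;A)=\int_A g(|\nabla u|)\,dx+|D^su|(A).
$$
Since (\ref{P}) may have no solution, one passes to the relaxed functional
$$
J_f(u)=\cF(u;\Om)+\int_{\p\Om}|Tu-f|\,d\cH^{n-1},\qquad u\in BV(\Om).
$$
Its minimum equals the infimum in (\ref{P}), see \cite{gms} and \cite[Appendices A and B]{bi}. Hence the solutions of (\ref{P}) are exactly the minimizers of $J_f$ with trace $f$. We reserve the word \emph{solution} for them.

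Three models motivate this generality. The choice $g(s)=\sqrt{1+s^2}-1$ gives minimal graphs and $g(s)=s$ gives the least gradient problem. Scalar Hencky plasticity corresponds to
\begin{equation}\label{hencky}
g(s)=s^2/2\quad\hbox{for } s\le1,\qquad g(s)=s-1/2\quad\hbox{for } s\ge1 .
\end{equation}
The functional $J_f$ is not strictly convex in any of these cases. Thus there are two basic questions: is the minimizer unique, and does it attain the datum?

For minimal graphs in $C^2$ domains, Jenkins and Serrin \cite{js} showed that all continuous data are attained if and only if the mean curvature of $\p\Om$ is non-negative. Their barriers extend to smooth equations of a similar structure, see \cite{serrin} and \cite[Chapter 14]{gt}. In the least gradient problem one has to exclude, in addition, minimal pieces of the boundary, as shown by Sternberg, Williams and Ziemer \cite{swz}. Rybka and Sabra \cite{rs} treated convex polygons, where this condition fails, for data satisfying certain admissibility conditions.

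Less is known for general integrands. Beck, Bul\'\i\v cek and Maringov\'a \cite{bbm} proved, for smooth $g$, that $\int^\infty sg''(s)\,ds=\infty$ characterizes Lipschitz solvability in arbitrary regular domains. Meyer \cite{meyer} proved attainment of $BV$ and fractional Sobolev data under a curvature condition which excludes flat sides. Bildhauer and Fuchs \cite{bf} recently pointed out that both of the above questions remain unanswered in general. They consider smooth integrands with $g''(s)\gtrsim s^{-\mu}$, where $\mu<3$, or $\mu\le3$ in the plane. They obtain uniqueness if a set of suitably convex points carries more than two thirds of the measure of $\p\Om$.

Without ellipticity, uniqueness is delicate even in the interior. For (\ref{hencky}), Babadjian and Francfort \cite{baf1,baf2} proved it in the plane, also for rough data, under a convexity hypothesis on the unknown set where the stress constraint is saturated. Lledos \cite{lledos} proved uniqueness of \emph{uniformly continuous} minimizers with \emph{given} boundary values, for convex integrands that are not affine on any open set. His theorem does not apply directly to $J_f$. A priori, its minimizers may jump and may have different traces.

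In this paper we answer both questions for all integrands (\ref{g}), all continuous data and all mean convex domains. Our notion of mean convexity, see Definition \ref{dfmc}, includes every convex domain and every $C^2$ domain with non-negative mean curvature. The main difficulty is caused by the \emph{flat part} $\p_0\Om$ of the boundary. It consists of the points near which $\p\Om$ is a $C^2$ hypersurface of zero mean curvature. There the minimizer may really detach from the datum.

Section \ref{adm} introduces the conditions on the domain and the quantities attached to $g$. In Section \ref{main} we construct the barriers and describe minimizers at the boundary. We then deduce uniqueness and the solvability criteria. Section \ref{ex} contains applications, and examples showing that mean convexity and continuity of $f$ are needed.

Our results are collected in the following theorem.

\begin{theorem}\label{T}
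Let $g$ satisfy (\ref{g}) and let $\Om\subset\bR^n$, $n\ge2$, be a bounded Lipschitz domain.

\noindent(a) If $\Om$ is mean convex and $f\in C(\p\Om)$, then $J_f$ has exactly one minimizer $u_f$, and $u_f\in C(\bar\Om)$. Moreover, $\max|u_{f_1}-u_{f_2}|\le\max|f_1-f_2|$.

\noindent(b) Under the same assumptions, the set $\{x\in\p\Om:\ u_f(x)\ne f(x)\}$ is contained in $\p_0\Om$, and $u_f$ is locally constant on it. This set is empty if
\begin{equation}\label{S}
\int_0^\infty\sqrt{1-g'(s)}\,ds=\infty .
\end{equation}

\noindent(c) If $\Om$ is mean convex, then (\ref{P}) has a solution for every $f\in C(\p\Om)$ if and only if (\ref{S}) holds or $\p_0\Om=\emptyset$. If $\Om$ is any $C^2$ domain, with mean curvature $H$, then (\ref{P}) has a solution for every $f\in C(\p\Om)$ if and only if at least one of the following holds:

(i) $\int_0^\infty(1-g'(s))\,ds=\infty$;

(ii) $H\ge0$ and (\ref{S}) holds;

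(iii) $H\ge0$ and the set $\{H>0\}$ is dense in $\p\Om$.
\end{theorem}

Condition (i) is that of \cite{bbm}. Conditions (ii) and (iii) contain those of \cite{js} and \cite{swz}, respectively, and (\ref{S}) says exactly where one theory ends and the other begins. Parts (a) and (b) require no condition on $f$ other than continuity.

In the proof we replace a flat side by a slightly curved one, and look for estimates which survive when the curvature tends to zero. In \cite{rs} something similar is done for the whole domain. We do it locally, and we use the parallel surfaces of the bent side as the level sets of a barrier. A bending of size $\ep$ changes the level by an explicit amount of order $G(\ep^2)/\ep$, see Definition \ref{dfG}. If this amount blows up, then the datum is attained. If it does not, then a saddle-shaped bending, as in Hopf's lemma, shows that the trace is constant wherever it differs from $f$. In the language of \cite{rs}, the minimizer cuts off the datum and creates its own \emph{humps}. It follows that all minimizers have the same continuous boundary values. We conclude with two translation arguments, which we borrow from \cite{mt} and \cite{lledos} and adapt to $BV$.

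We do not treat integrands which are not functions of $|Du|$. Our barriers have constant slope on each level set, so that case seems to need a different construction.

\section{Admissible domains and integrands}\label{adm}

We write $x=(x',x_n)$. Balls in $\bR^n$ are denoted by $B_r(x)$ and balls in $\bR^{n-1}$ by $D_r(x')$; the center is omitted when it is the origin. We set $F(p)=g(|p|)$ and
$$
H[\omega]=\dv\big(\nabla\omega/\sqrt{1+|\nabla\omega|^2}\big).
$$

\begin{defn}\label{dfmc}
Let $x_0\in\p\Om$. A \emph{support} of $\Om$ at $x_0$ is a $C^2$ function $\omega$ such that, after a rigid motion taking $x_0$ to $0$, we have $\omega(0)=0$, $\nabla\omega(0)=0$ and $\Om\subset\{x_n>\omega(x')\}$ near $0$. We call $\Om$ \emph{mean convex} if at each boundary point it has a support with $H[\omega]\ge0$ near $0$.
\end{defn}

For convex domains we may take $\omega=0$. In that case $\p_0\Om$ is the union of the relative interiors of the $(n-1)$-dimensional faces.

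\begin{remark}\label{scal}
If $u$ minimizes $J_f$, then $u(y+r\,\cdot)/r$ minimizes the functional with the same $g$ on $(\Om-y)/r$, with datum $f(y+r\,\cdot)/r$. Let $\omega$ be a support and $\eta>0$. There is $R>0$ with the following property. If $y=(y',\omega(y'))$ and $|y'|+5r\le R$, then after this change of variables
\begin{equation}\label{norm}
\|\omega\|_{C^2(\bar D_5)}\le\eta,\qquad \Om\cap Q\subset\{x_n>\omega(x')\},\qquad\hbox{where } Q=D_5\times(-1,1).
\end{equation}
The sign of $H[\omega]$ is preserved. By decreasing $R$, we can make $Q$ correspond to a subset of any given neighborhood of $x_0$.
\end{remark}

The next lemma describes the bending of a support.

\begin{lemma}\label{bend}
Given $\phi\in C^\infty(\bar D_5)$ and $\theta>0$, there is $\eta\in(0,1/4)$ such that the following holds whenever $\|\omega\|_{C^2(\bar D_5)}\le\eta$ and $0<\ep\le\eta$. The signed distance $d$ to the graph of $\omega+\ep\phi$, positive above the graph, is of class $C^2$ near the set $\{|x'|\le4,\ |x_n-\omega(x')|\le2\ep\}$. On this set $|\nabla d|=1$ and
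$$
|d-(x_n-\omega-\ep\phi)|\le\theta\ep,
$$
$$
-\sup H[\omega]-\theta\ep\le\Delta d+\ep\Delta\phi\le-\inf H[\omega]+\theta\ep .
$$
\end{lemma}
\begin{proof}
All constants below depend only on $n$ and $\phi$. The slope and the principal curvatures $\kappa_i$ of the graph are $O(\eta)$, while the points under consideration lie at distance $O(\ep)$ from it. This gives the first estimate. By \cite[Section 14.6]{gt}, the function $d$ is $C^2$ and
$$
\Delta d(x)=-\sum_i\frac{\kappa_i}{1-\kappa_id(x)}=-H[\omega+\ep\phi](y')+O(\eta\ep),
$$
where the point of the graph nearest to $x$ lies over $y'$. We have $H[\omega]=a_{ij}(\nabla\omega)\p_{ij}\omega$ with smooth $a_{ij}$ and $a_{ij}(0)=\delta_{ij}$. Hence $H[\omega+\ep\phi]=H[\omega]+\ep\Delta\phi+O(\eta\ep)$. Since $|y'-x'|=O(\ep)$, the second estimate follows for small $\eta$.
\end{proof}

We now turn to the integrand.

\begin{defn}\label{dfG}
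For $z>0$ we set
$$
m(z)=\min\{s\ge0:\ g'(s)\ge1-z\},\qquad G(z)=\int_0^zm\in[0,\infty],\qquad K=\liminf_{y\to0^+}\frac{G(y^2)}y .
$$
\end{defn}

The function $m$ is finite, non-increasing and right continuous. For every unit vector $e$ we have
\begin{equation}\label{sub}
(1-z)e\in\p F(m(z)e)\quad\hbox{for } 0<z\le1,\qquad g'(N)e\in\p F(Ne)\quad\hbox{for } N>0 .
\end{equation}

\begin{lemma}\label{lG}
We have $G(1)=\int_0^\infty(1-g')\,ds$ and $\int_0^1m(y^2)\,dy=\int_0^\infty\sqrt{1-g'}\,ds$. If (\ref{S}) fails, then $G$ is finite and $\sum_jG(y_j^2)/y_j<\infty$ for every sequence $y_j=2^{-j}y_0$. In particular, $K=0$ in this case.
\end{lemma}
\begin{proof}
The inequality $m(z)>s$ is equivalent to $z<1-g'(s)$, so both identities follow from Fubini's theorem. Moreover,
$$
\frac{G(y_j^2)}{y_j}\le2\int_{y_j}^{2y_j}\frac{G(y^2)}{y^2}\,dy,\qquad
\int_0^1\frac{G(y^2)}{y^2}\,dy\le\int_0^1\frac{m(z)}{\sqrt z}\,dz=2\int_0^1m(y^2)\,dy. \qedhere
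$$
\end{proof}

Finally, we record standard properties of minimizers. It is convenient to allow $f\in L^\infty(\p\Om)$. The set of minimizers of $J_f$ is denoted by $\cM_f$. We recall that $\cF(\cdot\,;W)$ is convex and lower semicontinuous in $L^1$ for open $W$, see \cite[Theorem 2.34]{afp}. It also satisfies
\begin{equation}\label{lat}
\cF(u\vee v;W)+\cF(u\wedge v;W)\le\cF(u;W)+\cF(v;W).
\end{equation}
Indeed, for smooth functions this is an equality. The general case follows by mollification, Jensen's inequality and lower semicontinuity on subsets $W'\Subset W$.

\begin{proposition}\label{basic}
(1) The set $\cM_f$ is non-empty, convex and compact in $L^1(\Om)$. Its elements satisfy $\essinf f\le u\le\esssup f$.

\noindent(2) If $f_1\le f_2$ and $u_i\in\cM_{f_i}$, then $u_1\wedge u_2\in\cM_{f_1}$ and $u_1\vee u_2\in\cM_{f_2}$. The set $\cM_f$ has a largest and a smallest element.

\noindent(3) If $u\in\cM_f$, then $-u\in\cM_{-f}$ and $u\in\cM_{Tu}$.
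\end{proposition}
\begin{proof}
(1) We extend all competitors to a large ball $B$ by a fixed function in $W^{1,1}(B\setminus\bar\Om)$ with trace $f$. Then $J_f$ differs from $\cF(\cdot\,;B)$ by a constant, and the direct method applies. For $k=\esssup f$, inequality (\ref{lat}) gives $J_f(u\wedge k)+J_0((u-k)_+)\le J_f(u)$. Hence $(u-k)_+=0$ for a minimizer. The lower bound is symmetric.

(2) We combine (\ref{lat}) with the inequality $|a\wedge b-f_1|+|a\vee b-f_2|\le|a-f_1|+|b-f_2|$. The extreme elements are obtained by maximizing and minimizing $\int_\Om u$ over $\cM_f$.

(3) The first claim is obvious. For the second one, every $v$ satisfies
$$
J_{Tu}(v)\ge J_f(v)-\int_{\p\Om}|Tu-f|\ge\cF(u;\Om)=J_{Tu}(u).\qedhere
$$
\end{proof}

For $x\in\bar\Om$ we put $u^*(x)=\lim_{r\to0}\esssup_{\Om\cap B_r(x)}u$ and $u_*=-(-u)^*$. The function $u^*$ is upper semicontinuous on $\bar\Om$.

\section{Minimizers for continuous data}\label{main}

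Until the end of Section \ref{detach}, $u$ is an \emph{arbitrary} element of $\cM_f$, where $f\in L^\infty(\p\Om)$ and $|f|\le M$. Inequalities for $f$ and $Tu$ are understood $\cH^{n-1}$-a.e.

\subsection{The case of a curved boundary or a strong integrand}

We begin with a comparison principle. Its strict inequality makes it valid for every minimizer.

\begin{lemma}\label{comp}
Let $V$ be a bounded open set, and let $b$ and $\sigma$ be a Lipschitz function and a Lipschitz vector field on $\bar V$. Suppose that $\sigma\in\p F(\nabla b)$ and $\dv\sigma<0$ a.e.\ in $V\cap\Om$. If $f\le b$ on $V\cap\p\Om$ and $u^*<b$ on $\p V\cap\bar\Om$, then $u^*\le b$ on $V\cap\bar\Om$.
\end{lemma}
\begin{proof}
Let $w=(u-b)_+$ in $W=V\cap\Om$ and $w=0$ elsewhere. Then $w$ vanishes near $\p V$, so $w\in BV(\Om)$. We note that $|\sigma|\le1$ on $\bar W$. By (\ref{lat}), convexity and the Gauss--Green formula,
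\begin{align*}
\cF(u-w;\Om)-\cF(u;\Om)&\le\cF(b;W)-\cF(b+w;W)\le-\int_W\sigma\cdot Dw\\
&\le\int_Ww\dv\sigma\,dx+\int_{\p\Om}Tw .
\end{align*}
Wherever $Tw>0$ we have $Tu-Tw=b\ge f$. Hence $|T(u-w)-f|=|Tu-f|-Tw$ on $\p\Om$. It follows that $0\le J_f(u-w)-J_f(u)\le\int_Ww\dv\sigma$, and so $w=0$.
\end{proof}

All our barriers are functions of a distance. They are of two kinds.

\begin{lemma}\label{bar}
Let $V$ be bounded and open, and let $d$ be $C^2$ near $\bar V$ with $|\nabla d|=1$. Let $k\in\bR$ and $h,\delta>0$ with $h\delta\le1/2$.

\noindent(A) Assume that $\Delta d\le-h$ and $d\ge-\delta$ on $\bar V\cap\bar\Om$. Assume also that, for some $\delta'>0$,
$$
f\le k\ \hbox{ on } V\cap\p\Om\cap\{d<\delta'\},\qquad u^*\le k\ \hbox{ on }\p V\cap\bar\Om\cap\{d<\delta'\}.
$$
Then $u^*\le k+\frac2hG(h\delta/2)$ on $V\cap\bar\Om\cap\{d\le0\}$.

\noindent(B) Assume that $x_0\in V\cap\p\Om$, $d(x_0)=0$ and $f\le k$ on $V\cap\p\Om$. Assume also that $d\ge0$ on $\bar V\cap\bar\Om$ and $d\ge\delta$ on $\p V\cap\bar\Om$. Then $u^*(x_0)\le k$ in each of the following cases:

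(B1) $\Delta d<0$ on $\bar V\cap\bar\Om$;

(B2) $\Delta d\le h$ and $d\le\frac1{2h}$ on $\bar V\cap\bar\Om$, and $k+\frac1{2h}G(2h\delta)>M$.
\end{lemma}
\begin{proof}
We apply Lemma \ref{comp} with $b=\psi(d)$ and $\sigma=\gamma(d)\nabla d$, so that $\dv\sigma=\gamma'(d)+\gamma(d)\Delta d$. In each case $\sigma\in\p F(\nabla b)$ by (\ref{sub}). Outside the indicated ranges, $\psi$ and $\gamma$ are extended by constants.

(A) We fix $\alpha>0$ and take $N$ so large that $g'(N)>3/4$ and $k+N\delta'>M$. For $\tau\ge-\delta$ we set
$$
\gamma(\tau)=g'(N)+\tfrac h2\min\{\tau,0\},\qquad\psi(-\delta)=k+\alpha,\qquad
\psi'(\tau)=\begin{cases}m(1-\gamma(\tau)),&\tau<0,\\ N,&\tau>0.\end{cases}
$$
Then $0\le\psi'\le N$ and $\gamma>1/2$, hence $\dv\sigma\le h/2-\gamma h<0$. We have $b>k$ everywhere and $b>M$ where $d\ge\delta'$, so Lemma \ref{comp} applies. Since $1-\gamma(\tau)\ge h|\tau|/2$ for $\tau<0$, we get
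$$
\psi(0)\le k+\alpha+\int_0^\delta m(h\tau/2)\,d\tau=k+\alpha+\tfrac2hG(h\delta/2).
$$
It remains to let $\alpha\to0$.

(B) In case (B1) we take $\psi(\tau)=k+N\tau$ and $\gamma=g'(N)$, where $k+N\delta>M$. In case (B2) we take $a\in(0,1)$ and set, for $0\le\tau\le\frac1{2h}$,
$$
\gamma(\tau)=a(1-2h\tau),\qquad\psi(0)=k,\qquad\psi'=m(1-\gamma).
$$
Then $\dv\sigma\le-2ha+ha<0$. As $a\uparrow1$, the number $\psi(\delta)$ increases to $k+\frac1{2h}G(2h\delta)$, so $\psi(\delta)>M$ for some $a$. In both cases Lemma \ref{comp} gives $u^*(x_0)\le\psi(0)=k$.
\end{proof}

Bending the support away from the domain gives the first result on boundary values.

\begin{proposition}\label{att}
Let $f$ be continuous and let $\omega$ be a support at $x_0$. Then $u^*(x_0)=u_*(x_0)=f(x_0)$ in each of the following cases:
$$
(1)\ H[\omega](0)>0;\qquad(2)\ H[\omega]\ge0\hbox{ and }K=\infty;\qquad(3)\ G(1)=\infty .
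$$
\end{proposition}
\begin{proof}
By symmetry, it suffices to prove that $u^*(x_0)\le k$ for every $k>f(x_0)$. We use Lemma \ref{bend} with $\phi=-|x'|^2$ and $\theta=1/2$. By Remark \ref{scal}, we may assume that (\ref{norm}) holds and $f\le k$ on $Q\cap\p\Om$. In case (1) we may also assume that $\inf H[\omega]>0$.

Let $V=\{|x'|<1,\ |x_n-\omega|<\ep\}$. The bent graph passes through $0$ and lies below the graph of $\omega$. Hence $d(0)=0$, $0\le d\le3\ep$ on $\bar V\cap\bar\Om$, and $d\ge\delta:=\ep/2$ on $\p V\cap\bar\Om$. Moreover, $\Delta d\le2n\ep-\inf H[\omega]$.

We now take $\ep$ small. In case (1), condition (B1) holds. In case (2), condition (B2) holds with $h=2n\ep$, because $G(2n\ep^2)/(4n\ep)\to\infty$. In case (3) we have $G\equiv\infty$, and (B2) holds with $h=1+\sup|H[\omega]|$.
\end{proof}

\subsection{The case of a flat boundary}\label{detach}

It remains to understand the case $K<\infty$. The following proposition is the central step of the paper. The support is now bent across the boundary, by means of the auxiliary function from Hopf's lemma.

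\begin{proposition}\label{hopf}
Suppose that $K<\infty$, that $\omega$ is a support at $0\in\p\Om$ with $H[\omega]\ge0$, and that $f\le t$ near $0$. Set
$$
U(x')=\begin{cases}\max\{u^*(x',\omega(x')),\,t\}&\hbox{if }(x',\omega(x'))\in\bar\Om,\\ t&\hbox{otherwise.}\end{cases}
$$
Then $U$ is Lipschitz near $0$ with constant $C_nK$, where $C_n$ depends only on $n$.
\end{proposition}
\begin{proof}
The function $U$ is upper semicontinuous. We fix $\phi\in C^\infty(\bar D_5)$ such that
$$
\phi(x')=|x'|^{-n}-(5/2)^{-n}\qquad\hbox{for } 1\le|x'|\le3 .
$$
On this annulus $\phi<1$ and $\Delta\phi=3n|x'|^{-n-2}\ge2\kappa$ for some $\kappa=\kappa(n)>0$. There is $a=a(n)\in(0,1)$ such that $\phi\ge a$ for $1\le|x'|\le2$ and $\phi\le-a$ for $|x'|=3$. We take $\eta$ from Lemma \ref{bend} with $\theta=\min\{\kappa,a/2\}$. Then we take $R$ from Remark \ref{scal}, so small that $f\le t$ on all the sets corresponding to $Q$. We claim that
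\begin{equation}\label{step}
\max_{\bar D_{2r}(y')}U\le\max_{\bar D_r(y')}U+C_nKr\qquad\hbox{if }|y'|+5r\le R,
\end{equation}
where $C_n=2/\sqrt\kappa$.

After rescaling, we may assume that $y'=0$, $r=1$ and (\ref{norm}) holds. Let $k>\max_{\bar D_1}U$, so that $k>t$, and let
$$
V=\{1<|x'|<3,\ |x_n-\omega|<2\ep\}.
$$
By Lemma \ref{bend}, we have $\Delta d\le-\kappa\ep$ and $d\ge-2\ep$ on $\bar V\cap\bar\Om$. The bottom of $V$ does not meet $\bar\Om$. On the top of $V$, and on the part of $\bar V\cap\bar\Om$ where $|x'|=3$, we have $d\ge a\ep/2$. The rest of $\p V\cap\bar\Om$ lies in the compact set
$$
\bar\Om\cap\{|x'|=1,\ 0\le x_n-\omega\le2\ep\}.
$$
As $\ep\to0$, these sets decrease to a subset of the graph of $\omega$ on which $u^*<k$. By upper semicontinuity, $u^*<k$ on them for all small $\ep$.

Thus Lemma \ref{bar}(A) applies with $h=\kappa\ep$, $\delta=2\ep$ and $\delta'=a\ep/2$. At the points $(x',\omega(x'))$ with $1<|x'|\le2$ we have $d<0$. Therefore
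$$
U\le k+\frac{2}{\kappa\ep}G(\kappa\ep^2)\qquad\hbox{on }\bar D_2 .
$$
We let $y=\sqrt\kappa\,\ep$ tend to zero along a sequence realizing $K$, and then we let $k\downarrow\max_{\bar D_1}U$. This proves (\ref{step}).

We now add up (\ref{step}) for the radii $r,r/2,r/4,\dots$. Upper semicontinuity at $y'$ gives $\max_{\bar D_{2r}(y')}U\le U(y')+2C_nKr$. Hence $U(x')\le U(y')+C_nK|x'-y'|$ for all $x',y'\in D_{R/6}$.
\end{proof}

In order to relate $u^*$ to the trace, we use De Giorgi's iteration.

\begin{lemma}\label{dg}
For every $\alpha>0$ there is $c=c(n,g,M,\alpha)>0$ with the following property. Let $x\in\bar\Om$, $0<\rho\le1$, $k\ge-M$ and $f\le k$ on $\p\Om\cap B_\rho(x)$. If $|\{u>k\}\cap B_\rho(x)|\le c\rho^n$, then $u\le k+\alpha$ a.e.\ in $\Om\cap B_{\rho/2}(x)$.

Consequently, if $f\le t$ on a relatively open set $\Gamma\subset\p\Om$, then $u^*\le\max\{Tu,t\}$ a.e.\ on $\Gamma$.
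\end{lemma}
\begin{proof}
We may take $x=0$. For $l\ge k$ and $r<\rho$, let $A_l=\{u>l\}\subset\Om$ and $v=(u-l)_+\chi_{\Om\cap B_r}$. We compare $u$ with $u-v$ and use (\ref{lat}) for $u$ and the constant $l$. For a.e.\ $r$ this gives
$$
\cF(v;\Om\cap B_r)+\int_{\p\Om\cap B_r}Tv\le\int_{\Om\cap\p B_r}(u-l)_+\le2M\,\cH^{n-1}(A_l\cap\p B_r).
$$
Since $s\le2g(s)+C$, and $\nabla v=0$ a.e.\ outside $A_l$, we obtain
$$
|Dv|(\bR^n)\le6M\,\cH^{n-1}(A_l\cap\p B_r)+C|A_l\cap B_r| .
$$
We apply the Sobolev inequality and average over $r\in(r',r'')$, where $r''\le\rho$. For $l'>l$ we get
$$
(l'-l)\,|A_{l'}\cap B_{r'}|^{\frac{n-1}n}\le\frac{C}{r''-r'}\,|A_l\cap B_{r''}| .
$$
Let $l_j=k+\alpha(1-2^{-j})$, $r_j=\rho(1+2^{-j})/2$ and $Y_j=\rho^{-n}|A_{l_j}\cap B_{r_j}|$. Then $Y_{j+1}\le(C4^jY_j/\alpha)^{n/(n-1)}$. Hence $Y_j\to0$ if $Y_0$ is small enough, which is the first claim.

For a.e.\ $x\in\p\Om$ we have $\rho^{-n}\int_{\Om\cap B_\rho(x)}|u-Tu(x)|\to0$, see \cite[Theorem 3.87]{afp}. At such a point of $\Gamma$, the first claim applies to every $k>\max\{Tu(x),t\}$.
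\end{proof}

The next lemma shows that a detachment on an open set restricts the integrand.

\begin{lemma}\label{flux}
Suppose that $Tu\ge f+\alpha$ on a non-empty relatively open set $\Gamma\subset\p_0\Om$, where $\alpha>0$. Then (\ref{S}) fails.
\end{lemma}
\begin{proof}
We take $\chi\in C^1_c(\Gamma)$ with $0\le\chi\le1$ and $\chi=1$ on some non-empty open subset. We extend $\chi$ to a thin inner collar of $\p\Om$, constantly along the normals to $\Gamma$ and by zero elsewhere. Let $d_0=\dist(\cdot,\p\Om)$, $\Sigma_r=\{x\in\Om:d_0<r\}$ and $\zeta=\chi^2(1-d_0/r)_+$, where $r$ is small. Since $\nabla\chi\perp\nabla d_0$, we have
$$
|\nabla\zeta|\le\big(\chi^4/r^2+4\chi^2|\nabla\chi|^2\big)^{1/2}\le\chi^2/r+2r|\nabla\chi|^2\qquad\hbox{in }\Sigma_r .
$$
For $0<\tau<\alpha$,
$$
0\le J_f(u-\tau\zeta)-J_f(u)\le\int_\Om\big[g(|\nabla u|+\tau|\nabla\zeta|)-g(|\nabla u|)\big]dx-\tau\int_\Gamma\chi^2 .
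$$
Dividing by $\tau$ and letting $\tau\to0$ yields
$$
\int_\Gamma\chi^2\le\frac1r\int_{\Sigma_r}\chi^2g'(|\nabla u|)\,dx+Cr^2 .
$$
The Jacobian of the normal coordinates is $\prod_i(1-\kappa_id_0)$. It does not exceed $1$, because $\sum_i\kappa_i=0$. Thus $\int_{\Sigma_r}\chi^2\le r\int_\Gamma\chi^2$, and therefore
$$
\int_{\Sigma_r}\chi^2\big(1-g'(|\nabla u|)\big)\,dx\le Cr^3 .
$$
The layer $\{\chi=1,\ r/2<d_0<r\}$ has measure at least $cr$. By Chebyshev's inequality, on at least half of it we have $1-g'(|\nabla u|)\le(Ar)^2$, with $A$ independent of $r$. At these points $|\nabla u|\ge m(A^2r^2)$. The layers with $r=2^{-j}$ are disjoint and $\nabla u\in L^1(\Om)$, so $\sum_j2^{-j}m(A^24^{-j})<\infty$. Since $m$ is monotone, $\int_0^1m(y^2)\,dy<\infty$. The claim follows from Lemma \ref{lG}.
\end{proof}

We can now describe the boundary values of every minimizer. Together with uniqueness, this gives part (b) of Theorem \ref{T}.

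\begin{theorem}\label{tb}
Let $\Om$ be mean convex, $f\in C(\p\Om)$ and $u\in\cM_f$. Then $u^*=u_*$ on $\p\Om$, so that $Tu$ is continuous and is attained as an essential limit at every boundary point. The set $\{Tu\ne f\}$ is contained in $\p_0\Om$, and $Tu$ is locally constant on it. If (\ref{S}) holds, then $Tu=f$.
\end{theorem}
\begin{proof}
Let $x_0\in\p\Om$. If $u^*(x_0)\le f(x_0)\le u_*(x_0)$, then the three numbers coincide. By symmetry, it remains to consider the case $u^*(x_0)>f(x_0)$. We shall show that then $x_0\in\p_0\Om$, that (\ref{S}) fails, and that $u^*$ and $u_*$ are equal to one and the same constant on $\p\Om$ near $x_0$.

By Proposition \ref{att}(2), we have $K<\infty$. We choose $t<u^*(x_0)$ and $\alpha>0$ so that $f\le t-\alpha$ near $x_0$. Let $\omega$ be a support at $x_0$ with $H[\omega]\ge0$. The function $U$ from Proposition \ref{hopf} is continuous and $U(0)>t$, so $U>t$ on a small disc. The graph $\Gamma$ of $\omega$ over this disc lies in $\bar\Om$, hence in $\p\Om$. By the invariance of domain, $\Gamma$ is relatively open in $\p\Om$. Since $u^*>t>f$ on $\Gamma$, Proposition \ref{att}(1) shows that the mean curvature of $\Gamma$ vanishes. Thus $\Gamma\subset\p_0\Om$.

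By Lemma \ref{dg}, $Tu=u^*>t$ a.e.\ on $\Gamma$. Lemma \ref{flux} now shows that (\ref{S}) fails, and so $K=0$ by Lemma \ref{lG}. Therefore $U$ is constant. In other words, $u^*\equiv c$ on $\Gamma$ and $Tu=c$ a.e.\ on $\Gamma$, for some $c\in\bR$.

By Proposition \ref{basic}(3), the function $-u$ is a minimizer for the datum $-Tu$, which equals $-c$ on $\Gamma$. Proposition \ref{hopf}, with $t=-c$ and $K=0$, says that $\min\{u_*,c\}$ is constant on $\Gamma$ near $x_0$. Lemma \ref{dg} says that $u_*\ge c$ a.e.\ on $\Gamma$. Hence $u_*=c=u^*$ on $\Gamma$ near $x_0$.
\end{proof}

\subsection{Uniqueness and continuity}

In this subsection $\Om$ is mean convex and $f\in C(\p\Om)$. Traces of minimizers are identified with their continuous representatives.

\begin{lemma}\label{same}
If $u,v\in\cM_f$, then $Tu=Tv$.
\end{lemma}
\begin{proof}
Let $O$ be a component of the open set $\{Tv>f\}\subset\p\Om$. By Theorem \ref{tb}, $O\subset\p_0\Om$ and $Tv$ equals a constant $c$ on $O$. There are no closed minimal hypersurfaces in $\bR^n$, so the boundary of $O$ relative to $\p\Om$ contains a point $y$. By continuity, $f(y)=c$.

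The function $(u+v)/2$ is also a minimizer, so the convexity inequality for the boundary term of $J_f$ is an equality. This means that $(Tu-f)(Tv-f)\ge0$, hence $Tu\ge f$ on $O$. It follows that $(Tu+Tv)/2>f$ on $O$. By Theorem \ref{tb}, this function is constant on $O$, and so is $Tu$. The value of $Tu$ on $O$ is $Tu(y)\ge f(y)=c$.

We have shown that $Tu\ge Tv$ on $\{Tv>f\}$. By symmetry, $Tv\le Tu$ on $\{Tu<f\}$. Any point with $Tv>Tu$ would belong to one of these two sets. Thus $Tv\le Tu$, and we may exchange $u$ and $v$.
\end{proof}

Once the boundary values are known, minimizers can be compared with their translates.

\begin{lemma}\label{trans}
Let $u,v\in\cM_f$ and $c>0$. There is $r>0$ such that for $|\xi|<r$ the functions
$$
v\vee\big(u(\cdot+\xi)-c\big)\qquad\hbox{and}\qquad v\wedge\big(u(\cdot+\xi)+c\big),
$$
defined as $v$ on $\Om\setminus(\Om-\xi)$, belong to $\cM_f$.
\end{lemma}
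\begin{proof}
By Theorem \ref{tb}, Lemma \ref{same} and compactness, there is $r>0$ such that, for all $y\in\p\Om$, both $u$ and $v$ differ from $Tu(y)$ by less than $c/2$ a.e.\ in $\Om\cap B_{3r}(y)$. Let $W=\Om\cap(\Om-\xi)$, $v_1=u(\cdot+\xi)-c$ and $w=(v_1-v)_+$. Then $w=0$ a.e.\ where $\dist(\cdot,\p\Om)<2r$, so $w$ has compact support in $W$. The minimality of $v$ and $u$ gives
$$
\cF(v+w;W)\ge\cF(v;W),\qquad\cF(v_1-w;W)\ge\cF(v_1;W).
$$
By (\ref{lat}), both inequalities are equalities. Hence $v+w\in\cM_f$. The second function is treated in the same way.
\end{proof}

The next result is part (a) of Theorem \ref{T}.

\begin{theorem}\label{ta}
The set $\cM_f$ has exactly one element $u_f$, and $u_f\in C(\bar\Om)$. If $f_1\le f_2+c$ for a constant $c$, then $u_{f_1}\le u_{f_2}+c$.
\end{theorem}
\begin{proof}
Let $u$ be the largest and $v$ the smallest element of $\cM_f$. We first prove continuity, as in \cite{mt}. We apply Lemma \ref{trans} to the pair $(u,u)$ and use maximality. For each $c>0$ we find $r>0$ such that $u(\cdot+\xi)\le u+c$ a.e.\ in $\Om\cap(\Om-\xi)$ whenever $|\xi|<r$. Hence $u$ has a continuous representative in $\Om$, and $u\in C(\bar\Om)$ by Theorem \ref{tb}. In the same way, $v\in C(\bar\Om)$.

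The proof that $u=v$ is a $BV$ version of the translation argument of \cite{lledos}. Suppose that $L=\max(u-v)>0$. By Lemma \ref{same}, $Z=\{u-v=L\}$ is a compact subset of $\Om$. Let $x_0$ be a point of $Z$ farthest from the origin. We take $r$ so small that $B_{2r}(x_0)\subset\Om$, that $u(x)-v(y)>L/2$ for $x,y\in B_{2r}(x_0)$, and that
$$
a_\xi=v\vee\big(u(\cdot+\xi)-L/2\big),\qquad b_\xi=u\wedge\big(v(\cdot+\xi)+L/2\big)
$$
belong to $\cM_f$ for $|\xi|<r$. In $B_r(x_0)$ we have $a_\xi=u(\cdot+\xi)-L/2$ and $b_\xi=v(\cdot+\xi)+L/2$.

Let $\varrho$ be an even mollifier with $\{\varrho>0\}=B_r$, and let $z=\frac12\int(a_\xi+b_\xi)\varrho(\xi)\,d\xi$. Then $z\in\cM_f$. Jensen's inequality gives
$$
\cF(z;\cdot)\le\frac12\int\big(\cF(a_\xi;\cdot)+\cF(b_\xi;\cdot)\big)\varrho(\xi)\,d\xi
$$
as measures on $\Om$. All minimizers have the same trace, so both sides have the same total mass, and hence they are equal. In $B_r(x_0)$ we have $z=\frac12(u+v)*\varrho$, and the equality reads
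\begin{equation}\label{jen}
F(\nabla z)=\tfrac12\big(\cF(u;\cdot)+\cF(v;\cdot)\big)*\varrho .
\end{equation}
Both sides are continuous, so (\ref{jen}) holds at $x_0$.

Let $p=\nabla z(x_0)$ and $\sigma\in\p F(p)$. The measure
$$
\mu_u=\cF(u;\cdot)-\sigma\cdot Du-(F(p)-\sigma\cdot p)\,dx
$$
is non-negative, and so is the analogous measure $\mu_v$. By (\ref{jen}), $((\mu_u+\mu_v)*\varrho)(x_0)=0$. Thus both measures vanish in $B_r(x_0)$. In this ball, $\sigma\in\p F(\nabla u)$ a.e.\ and $|D^su|=\sigma\cdot D^su$, and the same holds for $v$. Since $g$ is strictly increasing, $Du$ and $Dv$ take values in the subspace $\bR\sigma$ there. As $n\ge2$, we can choose a unit vector $e\perp\sigma$, and then $D_e(u-v)=0$ in $B_r(x_0)$. So $Z$ contains a segment centered at $x_0$, contrary to the choice of $x_0$.

Hence $u=v$. The last claim follows from Proposition \ref{basic}(2) and uniqueness, because $u_{f_2}+c=u_{f_2+c}$.
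\end{proof}

\subsection{The case of data which are not attained}

We now show that our sufficient conditions for attainment are necessary. As in \cite{js}, we bound the minimizer first away from a boundary point and then near it. On a flat piece, one barrier is not enough, and we use a sequence of bendings.

\begin{proposition}\label{non}
Let $\Om$ be a bounded Lipschitz domain and $x_0\in\p\Om$. Assume that one of the following holds:

(1) $G(1)<\infty$, the boundary is $C^2$ near $x_0$ and $H(x_0)<0$;

(2) (\ref{S}) fails and $x_0\in\p_0\Om$.

\noindent Then there are $\rho,C>0$ such that $u\le C$ for every $f\in C(\p\Om)$ supported in $B_{\rho/2}(x_0)$ and every $u\in\cM_f$. In particular, (\ref{P}) has no solution if such an $f$ satisfies $\max f>C$.
\end{proposition}
\begin{proof}
Let $x_0=0$. In case (2) we first rescale, so that $\Om\cap Q=\{x_n>\omega\}\cap Q$, $H[\omega]=0$ and (\ref{norm}) holds. Here $\eta$ is given by Lemma \ref{bend} for $\phi=1-|x'|^2$ and $\theta=1/16$.

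In both cases $G$ is finite. Let $\Lambda=\diam\Om$ and let $\rho<\Lambda$ be a small number to be fixed below. We apply Lemma \ref{bar}(A) with
$$
V=\{\rho/4<|x|<2\Lambda\},\quad d=\rho-|x|,\quad h=\tfrac1{2\Lambda},\quad\delta=\Lambda,\quad\delta'=\rho/2,\quad k=0 .
$$
It gives
\begin{equation}\label{far}
u^*\le C_0:=4\Lambda\,G(1/4)\qquad\hbox{on }\bar\Om\setminus B_\rho .
\end{equation}

(1) Let $d_0$ be the signed distance to $\p\Om$, positive in $\Om$. We choose $h$ and $\rho$ so that $d_0$ is $C^2$ near $\bar B_\rho$, $\Delta d_0\ge h>0$ on $\bar B_\rho$, and $h\rho\le1/2$. For $\tau>0$, we use Lemma \ref{bar}(A) with $V=B_\rho$, $d=\tau-d_0$, $\delta=\rho$, $\delta'=\tau$ and $k=C_0$. The condition on $f$ is void. We obtain $u^*\le C_0+\frac2hG(h\rho/2)$ on $B_\rho\cap\{d_0\ge\tau\}$, and we let $\tau\to0$.

(2) For $0<\ep\le\eta$ we consider the lens
$$
L_\ep=\{x\in Q:\ 0\le x_n-\omega(x')<\ep\phi(x')\}.
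$$
We fix $\rho$ so that $\bar\Om\cap B_\rho\subset L_\eta\cap\{|x'|<1/4\}$. We claim that, for $k\ge0$,
\begin{equation}\label{lens}
u^*\le k\hbox{ on }\bar\Om\setminus L_\ep\quad\Longrightarrow\quad u^*\le k+\tfrac2\ep G(3\ep^2)\hbox{ on }\bar\Om\setminus L_{\ep/2}.
\end{equation}
Let $V=\{|x'|<2,\ |x_n-\omega|<2\ep\}$ and $\hat d=-d-3\ep/4$, where $d$ is given by Lemma \ref{bend}. On $\bar V\cap\bar\Om$ we have $\Delta\hat d\le-\ep$ and $\hat d\ge-6\ep$. On the support of $f$ we have $\phi\ge15/16$, so $\hat d\ge\ep/8$. On $L_\ep\setminus L_{\ep/2}$ we have $\hat d\le0$. Finally, $\p V$ does not meet $L_\ep$. Hence (\ref{lens}) follows from Lemma \ref{bar}(A) for $\hat d$, with $h=\ep$, $\delta=6\ep$ and $\delta'=\ep/8$.

We start from (\ref{far}) and apply (\ref{lens}) with $\ep_j=2^{-j}\eta$. Every point of $\Om$ lies outside $L_{\ep_j}$ for large $j$. Therefore
$$
u\le C_0+\sum_{j\ge0}\frac2{\ep_j}G(3\ep_j^2).
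$$
The series converges by Lemma \ref{lG}, and the bound does not depend on $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Parts (a) and (b) are Theorems \ref{ta} and \ref{tb}. The first statement in (c) follows from (b) and Proposition \ref{non}(2).

Now let $\Om$ be of class $C^2$. By Lemma \ref{lG}, condition (i) means that $G(1)=\infty$. If it holds, then every minimizer attains the datum by Proposition \ref{att}(3). If it fails, then $H\ge0$ is necessary by Proposition \ref{non}(1). When $H\ge0$, the first statement in (c) applies, and $\p_0\Om=\emptyset$ means exactly that $\{H>0\}$ is dense.
\end{proof}

\section{Examples}\label{ex}

We first return to convex domains. Both the monotonicity condition (C1) and the limiting process of \cite{rs} turn out to work for all integrands (\ref{g}).

\begin{cor}\label{cor}
Let $\Om$ be convex and $f\in C(\p\Om)$.

\noindent(a) Problem (\ref{P}) has a unique solution if $f$ has no local extremum on $\p_0\Om$. The same is true if $n=2$ and $f$ is monotone on each segment of $\p\Om$.

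\noindent(b) Let $\Om_j\supset\Om$ be bounded strictly convex domains whose closures converge to $\bar\Om$ in the Hausdorff distance. Let $\pi$ be the nearest point projection onto $\bar\Om$. Then (\ref{P}) in $\Om_j$ with datum $f\circ\pi$ has a unique solution $u_j$, and $u_j\to u_f$ locally uniformly in $\Om$.
\end{cor}
\begin{proof}
(a) Let $O\subset\p_0\Om$ be a component of $\{Tu_f\ne f\}$, and let $c$ be the value of $u_f$ on it. Then $f=c$ on the relative boundary of $O$ and $f\ne c$ in $O$. Either assumption excludes this.

(b) Since $\p_0\Om_j=\emptyset$, the solutions $u_j$ exist and are unique. By the estimate in Theorem \ref{T}(a), we may assume that $f$ is Lipschitz. We extend $u_j$ and $u_f$ by $f\circ\pi$ to a large ball $B$. The minimality of $u_j$ gives $\cF(u_j;B)\le\cF(u_f;B)$. Any $L^1$ cluster point of $u_j$ equals $f\circ\pi$ outside $\bar\Om$, so by lower semicontinuity it minimizes $J_f$. Hence $u_j\to u_f$ in $L^1$. Since $u_f$ is continuous, Lemma \ref{dg}, applied to $\pm u_j$ in small interior balls, gives locally uniform convergence.
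\end{proof}

\begin{exe}
If $1-g'(s)$ is comparable to $s^{1-\mu}$ for large $s$, then (\ref{S}) holds exactly for $\mu\le3$. If it is comparable to $s^{-2}(\log s)^{-\beta}$, then (\ref{S}) holds exactly for $\beta\le2$. For $\mu>3$, or for $\beta>2$, every convex polytope carries continuous data which are not attained. The minimizer is nevertheless unique and continuous.
\end{exe}

\begin{exe}
For the integrand (\ref{hencky}), Theorem \ref{T}(a) gives uniqueness and continuity of the displacement in every dimension, with no hypothesis on the saturation set. In particular, no slip surface forms inside $\Om$.

Slip along the boundary does occur. Let $\Om=(0,1)^n$ and $f=1-x_n+\chi$, where $\chi\ge0$ is continuous and vanishes outside the face $\{x_n=0\}$. Let $u=1-x_n$ and $\sigma=-e_n\in\p F(\nabla u)$, and let $\nu$ be the outer normal. We have $|\sigma\cdot\nu|\le1$ on $\p\Om$, and $\sigma\cdot\nu=1$ where $\chi>0$. Hence, for every $v\in BV(\Om)$,
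$$
\cF(v;\Om)\ge\cF(u;\Om)+\int_{\p\Om}(Tv-Tu)\,\sigma\cdot\nu,\qquad|Tv-f|\ge|Tu-f|-(Tv-Tu)\,\sigma\cdot\nu .
$$
Thus $u_f=u$. The bump $\chi$ is cut off, however small it is, and the trace is constant underneath it, as predicted by Theorem \ref{T}(b).
\end{exe}

\begin{exe}
Let $\Om$ be any bounded Lipschitz domain and $f\in C(\p\Om)$. At a point $x_0\in\p\Om$ farthest from the origin, a sphere provides a support with positive mean curvature. By Proposition \ref{att}(1), every minimizer has the essential limit $f(x_0)$ at $x_0$. So two minimizers cannot differ by a non-zero constant. Under the ellipticity assumptions of \cite{bf}, minimizers are unique up to constants. Therefore the two-thirds condition in their uniqueness theorem for radial integrands can be omitted.
\end{exe}

\begin{exe}
The two hypotheses of Theorem \ref{T}(a) cannot be dropped, already for $g(s)=s$ and $n=2$. A discontinuous datum on a disc with many solutions is given in \cite{mrs}.

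As for mean convexity, let $\Om$ be $B_4$ with the two closed unit discs centered at $(\pm\pi/2,0)$ removed. Let $f=1$ on the small circles and $f=0$ on $\p B_4$. The convex hull $E$ of the two discs has perimeter $4\pi$, and so does their union. Any set of finite measure containing both discs has perimeter at least $4\pi$. Indeed, in the plane an indecomposable set has perimeter no smaller than that of its convex hull, and the discs lie either in one indecomposable component or in two. By the coarea formula, $J_f\ge4\pi$. Equality holds for $u=c\chi_E$ with any $c\in[0,1]$. So the minimizers are not unique, and those with $c>0$ are discontinuous.
\end{exe}

\begin{thebibliography}{99}
\bibitem{afp} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{baf1} J.-F. Babadjian, G. Francfort, Continuity equation and characteristic flow for scalar Hencky plasticity, arXiv:2005.07612.
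\bibitem{baf2} J.-F. Babadjian, G. Francfort, Uniqueness, regularity and characteristic flow for a non strictly convex singular variational problem, arXiv:2312.01849.
\bibitem{bbm} L. Beck, M. Bul\'\i\v cek, E. Maringov\'a, Globally Lipschitz minimizers for variational problems with linear growth, \emph{ESAIM Control Optim. Calc. Var.} 24 (2018), 1395--1413.
\bibitem{bi} M. Bildhauer, \emph{Convex Variational Problems}, Lecture Notes in Math. 1818, Springer, 2003.
\bibitem{bf} M. Bildhauer, M. Fuchs, Uniqueness and boundary behaviour of solutions to variational problems with linear growth, arXiv:2608.01105.
\bibitem{gms} M. Giaquinta, G. Modica, J. Sou\v cek, Functionals with linear growth in the calculus of variations I, \emph{Comment. Math. Univ. Carolin.} 20 (1979), 143--156.
\bibitem{gt} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
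\bibitem{js} H. Jenkins, J. Serrin, The Dirichlet problem for the minimal surface equation in higher dimensions, \emph{J. Reine Angew. Math.} 229 (1968), 170--187.
\bibitem{lledos} B. Lledos, A uniqueness result for a translation invariant problem in the calculus of variations, \emph{J. Convex Anal.} 31 (2024), 121--130.
\bibitem{mt} C. Mariconda, G. Treu, A Haar--Rado type theorem for minimizers in Sobolev spaces, \emph{ESAIM Control Optim. Calc. Var.} 17 (2011), 1133--1143.
\bibitem{mrs} J. M. Maz\'on, J. D. Rossi, S. Segura de Le\'on, Functions of least gradient and 1-harmonic functions, \emph{Indiana Univ. Math. J.} 63 (2014), 1067--1084.
\bibitem{meyer} D. Meyer, On the attainment of boundary data in variational problems with linear growth, arXiv:2510.01515.
\bibitem{rs} P. Rybka, A. Sabra, The planar Least Gradient problem in convex domains, the case of continuous datum, arXiv:1911.08403.
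\bibitem{serrin} J. Serrin, The problem of Dirichlet for quasilinear elliptic differential equations with many independent variables, \emph{Philos. Trans. Roy. Soc. London Ser. A} 264 (1969), 413--496.
\bibitem{swz} P. Sternberg, G. Williams, W. P. Ziemer, Existence, uniqueness, and regularity for functions of least gradient, \emph{J. Reine Angew. Math.} 430 (1992), 35--60.
\end{thebibliography}
\end{document}
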